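\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}
\newtheorem{propo}[lemma]{Proposition}
\newtheorem*{kreck}{Kreck's theorem}
\theoremstyle{remark}
\newtheorem*{ex}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}

\title{Complex conjugation on real complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Klein's topological classification of non-dividing real curves to complete intersections of dimension $m\geq3$. Under a stability hypothesis, complex conjugation is determined up to diffeomorphism by the multidegree, the framed real part and an element of a finite bordism group. We deduce that intersections of two real quadrics are not quasi-simple: in odd dimension $m$, one equivariant diffeomorphism type contains exponentially many deformation classes. We also prove that real quartic hypersurfaces are not quasi-simple in any dimension $m\geq 3$.
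\end{abstract}
\maketitle

\section{Introduction}

Let $X\subset\CP^n$ be a smooth complete intersection with real equations, $c$ the complex conjugation and $M=X\cap \RP^n$ the real part. There are three classification problems, of increasing precision: for the manifold $M$, for the pair $(X,c)$ up to equivariant diffeomorphism, and for $X$ up to real deformation.

For two quadrics, the first and the third are governed by the inertia index of the forms in the pencil. Developing ideas of Agrachev \cite{Ag}, Lerario \cite{Le} computes the Betti numbers of $M$ from this function. L\'opez de Medrano \cite{Lo} studies the diffeomorphism type of the double cover of $M$. Krasnov \cite{Kra} shows that the sequence of jumps of the index is a complete invariant of rigid isotopy. Our subject is the second problem, for arbitrary multidegree.

For curves its answer goes back to Klein. The pair $(X,c)$ is determined by the genus, the number of ovals, and whether $M$ divides $X$. These data also determine the deformation class. A complex deformation class in which the second and third classifications agree is called \emph{quasi-simple}, and deciding when this happens is the real Dif=Def problem \cite{Kh}. They agree for rational surfaces \cite{DK}, K3 surfaces \cite{Ni} and cubic fourfolds \cite{FK}. Kharlamov and Kulikov \cite{KK} showed that they differ for Campedelli surfaces.

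Let $m=\dim_\C X$. We call $X$ \emph{non-dividing} if the inclusion $X\setminus M\to\CP^n$ is $m$-connected; for $m=1$ this is Klein's condition. We say that $X$ has \emph{two free handles} if $(X\setminus M)/c$ contains two disjoint copies of $S^m\times S^m$ minus a disc. The equations of $X$ give a framing of $M$. A generic homotopy between two systems of equations gives a framed bordism between their real parts, which we call the \emph{trace}. Precise definitions are in Section 2.

\begin{main}\label{A}
Let $X_0,X_1$ be non-dividing smooth real complete intersections of the same multidegree and dimension $m\geq3$, and suppose that $X_0$ has two free handles. If the trace is bordant, relative to its boundary, to a framed cylinder, then $X_0$ and $X_1$ are equivariantly diffeomorphic.

Consequently, non-dividing complete intersections with two free handles, a given multidegree and a given framed real part have at most
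$$2\prod_{j=1}^{m+1}|\pi^s_j|$$
equivariant diffeomorphism types, where $\pi_j^s$ is the $j$-th stable stem.
\end{main}

The bound depends neither on the degrees nor on $M$. The two hypotheses are mild: the real part of any smooth hypersurface of degree $d$ is isotopic to that of a hypersurface of degree $d+6$ satisfying both (Proposition \ref{plus6}).

Theorem \ref{A} says that the conjugation retains little beyond the framed real part. The deformation class retains much more, already for a pencil of quadrics.

\begin{main}\label{B}
Let $m\geq27$ be odd and $L=\lfloor (m-15)/6\rfloor$. There are at least $\frac12\binom{2L-1}{L}$ smooth real intersections of two quadrics in $\CP^{m+2}$ which are pairwise equivariantly diffeomorphic and pairwise not deformation equivalent. This number grows like $2^{m/3}/\sqrt m$.
\end{main}

\begin{ex}[Moving an oscillation]
Take two pencils in $30$ variables, each with $16$ real and $14$ non-real degenerate members. Suppose that the index jumps at the real ones with signs
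$$\texttt{++-+-{}-++-+-{}-++++}\qquad\text{and}\qquad\texttt{++-+-+-{}-++-{}-++++}\,.$$
Their base loci are equivariantly diffeomorphic and are not deformation equivalent.
\end{ex}

For hypersurfaces the failure starts in dimension three.

\begin{main}\label{C}
For every $m\geq3$ there are two smooth real quartics in $\CP^{m+1}$, with real part $S^1\times S^{m-1}$, which are equivariantly diffeomorphic and not deformation equivalent.
\end{main}

Deformations in these statements are abstract: they need not preserve the projective embedding. Our method does not cover even-dimensional intersections of two quadrics, whose intersection form is definite and which therefore have no handles.

The tool is Kreck's modified surgery, which Kreck and Traving applied to complex complete intersections \cite{Kre}. We apply it to the quotient by $c$ of the complement of $M$. A four-dimensional precedent is the work of Finashin, Kreck and Viro \cite{FKV}. The main step here is to show that the bordism class needed for surgery, which has dimension $2m$, is determined by the $(m+1)$-dimensional trace.

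Section 2 fixes the terminology. Section 3 contains the bordism construction and Section 4 the proof of Theorem \ref{A}. Theorems \ref{B} and \ref{C} are proved in Sections 5 and 6. The Appendix supplies the facts we need about Milnor fibres and abstract deformations.

\section{Notation}

Fix degrees $d_1,\dots,d_k$ and put $m=n-k\geq3$. A real system of equations is a section $f$ of $E=\bigoplus\mathcal O(d_i)$ commuting with $c$. It restricts to a section of the real bundle $E_\R\to\RP^n$. A smooth section is \emph{regular} if it is transverse to zero. Two regular sections of $E_\R$ are \emph{isotopic} if they are joined by a smooth path of regular sections, not necessarily algebraic. We write $I=[0,1]$.

\emph{Deformation equivalence} is generated by the relation of being real fibres of one smooth family of compact K\"ahler manifolds over a disc, with an antiholomorphic involution covering the conjugation of the disc. It implies equivariant diffeomorphism, by Ehresmann's theorem.

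A \emph{framing} of a compact manifold $D$ of dimension $m+j$ is a real line bundle $\lambda$ with an isomorphism
\begin{equation}\label{framing}
TD\oplus\R^{1+l}\oplus\bigoplus_i\lambda^{\otimes d_i}\simeq\lambda^{\oplus(n+1)}\oplus\R^{j+l},
\end{equation}
up to increasing $l$. The zero set of a regular section of $E_\R$ over $\RP^n\times I^j$ is framed, with $\lambda=\mathcal O(1)_\R$. A \emph{framed cylinder} is a framed bordism whose underlying manifold is a product. Two closed framed manifolds are regarded as the same if a framed cylinder joins them.

Let $\Omega_{m+1}$ be the bordism group of closed framed $(m+1)$-manifolds. We take framed bordisms between closed $m$-manifolds up to bordism relative to the boundary. They then form a groupoid whose automorphism groups are $\Omega_{m+1}$.

Given regular sections $f_0,f_1$ of $E_\R$, choose a regular section $F$ over $\RP^n\times I$ equal to $f_i$ near $t=i$. Its zero set is the \emph{trace} $C(f_0,f_1)$. The space of sections is convex, so by transversality the class of the trace does not depend on $F$, and traces compose.

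Let $\sigma$ be the trivial real line bundle on which an involution acts by $-1$. Thus $\C=\R\oplus\sigma$ under conjugation. Let $V$ be a manifold with a free involution. A \emph{$B$-structure} on $V$ consists of a complex line bundle $\Lambda$, an antilinear involution of $\Lambda$ covering that of $V$, and an equivariant stable isomorphism of real bundles
\begin{equation}\label{Bstr}
TV\oplus\C\oplus\bigoplus_i\Lambda^{\otimes d_i}\simeq\Lambda^{\oplus(n+1)}.
\end{equation}
The bundle $\Lambda$ descends to a plane bundle on the quotient, with determinant $\sigma$. So this is a normal structure on the quotient in the usual sense, for a fibration $B\to BO$ with $B\simeq BO(2)$.

\section{A bordism construction}

We first turn framed manifolds into $B$-manifolds. Let $D$ be framed, of dimension $m+j$. Let $\alpha:TD\to\R^j$ be fibrewise linear, with $0$ a regular value on the sphere bundle $S(TD)$. A generic $\alpha$ has this property. Define
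$$Z(D,\alpha)=\{v\in S(TD)\mid \alpha(v)=0\}.$$
This manifold has dimension $2m+j-1$ and the free involution $v\mapsto-v$. Splitting the tangent bundle of $TD$ into horizontal and vertical parts gives
$$TZ\oplus\R\oplus\sigma^j\simeq TD\oplus(TD\otimes\sigma)=TD\otimes\C.$$
Complexify (\ref{framing}), substitute, and cancel the copies of $\sigma$ common to both sides. Cancellation is legitimate because we are dealing with stable bundles on the compact quotient. The result is a $B$-structure with $\Lambda=\lambda\otimes\C$. For $j=0$ we write $Z(M)=S(TM)$.

\begin{lemma}\label{functor}
Let $C$ be a framed bordism from $M_0$ to $M_1$, and $t:C\to I$ a Morse function which is a collar coordinate near $M_i=t^{-1}(i)$. Then $Z(C,dt)$ is a $B$-bordism from $Z(M_0)$ to $Z(M_1)$. Its class relative to the boundary depends only on the class of $C$.
\end{lemma}

\begin{proof}
The equation $dt(v)=0$ is regular: vary $v$ where $dt\neq0$, and vary the base point at a critical point. Over $M_i$ the equation says that $v$ is tangent to $M_i$. This proves the first assertion.

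Let $D$ be a framed bordism from $C$ to $C'$ with side faces $M_i\times I$, and let $t'$ be a Morse function on $C'$ as above. Choose a map $(t,s):D\to I^2$, constant along collars in the usual way. We require that $s$ is the collar coordinate near $C$ and $C'$, where $t$ restricts to the given functions, and that $(t,s)$ is the projection near the side faces. Perturb $\alpha=(dt,ds)$ in the interior to make it generic. The faces of $Z(D,\alpha)$ are then $Z(C,dt)$, $Z(C',dt')$ and $Z(M_i)\times I$.
\end{proof}

Let $\widehat X$ be the real oriented blow-up of $X$ along $M$. It is equivariantly diffeomorphic to the complement of an open tubular neighbourhood of $M$. Multiplication by $i$ identifies the normal bundle of $M$ with $TM$, so $\partial\widehat X=S(TM)$.

\begin{propo}\label{bordism}
The equations give $\widehat X$ a $B$-structure with $\Lambda=\mathcal O(1)$ and boundary $Z(M)$. If $C$ is the trace between the equations of $X_0$ and $X_1$, then $\widehat X_0\cup Z(C,dt)$ is $B$-bordant to $\widehat X_1$ relative to the boundary.
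\end{propo}

\begin{proof}
Let $\widehat P$ be the real oriented blow-up of $\CP^n$ along $\RP^n$. Pushing it inwards along a collar identifies $T\widehat P$ with the pullback of $T\CP^n$. By the Euler sequence, the zero set of any regular equivariant section of $E$ over $\widehat P$ or $\widehat P\times I$ has a $B$-structure.

On a tubular neighbourhood of $\RP^n$, use radial parallel transport for the Fubini--Study connection $\nabla$ to identify $E$ with the pullback of $E_\R\otimes\C$. Write $f=f'+if''$ there. Then $f''$ vanishes on $\RP^n$. Let $r$ be an invariant function, positive off $\RP^n$, which equals the distance to $\RP^n$ nearby and equals $1$ outside a smaller tube. The section $\hat f=f'+if''/r$ extends smoothly and equivariantly to $\widehat P$. Since $f$ is holomorphic, its boundary value is
$$\hat f(x,v)=f(x)+i\nabla_vf,\qquad (x,v)\in S(T\RP^n).$$
The section $\hat f$ is regular, also on the boundary, and its zero set is $\widehat X$.

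Now let $C=\{F=0\}$, with $F$ chosen so that $t|_C$ is Morse. Prescribe a section on the boundary of $\widehat P\times I$ by taking $\hat f_0,\hat f_1$ at the ends and $F+i\nabla_vF$ on $\partial\widehat P\times I$. Its zero set on this last face is $Z(C,dt)$. The involution is free, so the section extends to a regular equivariant section over $\widehat P\times I$. The zero set of the extension is the required bordism.

It remains to compare the two $B$-structures on the side face. Put $Y=\RP^n\times I$. The face is cut out of $S(TY)$ by the regular system
$$F+i\nabla_vF=0,\qquad dt(v)=0.$$
Imposing the second equation first gives $\partial\widehat P\times I$, and then the structure just constructed. Imposing the first equation first gives $S(TC)$. In the horizontal and vertical splitting, the derivative of $F+i\nabla_vF$ along $TC$ is block triangular, with $dF$ in both diagonal blocks. Scaling the off-diagonal block to zero deforms it equivariantly, through surjections, to $dF\otimes\C$. So this order gives the complexified framing of $C$, and then the structure defining $Z(C,dt)$. At the ends the same comparison identifies $\partial \widehat X_i$ with $Z(M_i)$.
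\end{proof}

\section{The diffeomorphism type of the conjugation}

We use the following result \cite[Section 7, Corollary 4]{Kre}; see also \cite[Sections 1 and 2]{CS}.

\begin{kreck}
Let $B\to BO$ be a fibration, with $B$ of finite type and $\pi_1(B)$ finite. Let $W_0,W_1$ be compact $2m$-manifolds, $m\geq3$, with equal Euler characteristics and $m$-connected normal structures $W_i\to B$. Suppose that their boundaries are identified, that they are $B$-bordant relative to the boundary, and that $W_0\simeq W'\#2(S^m\times S^m)$. Then the identification of the boundaries extends to a diffeomorphism $W_0\to W_1$.
\end{kreck}

\begin{proof}[Proof of Theorem \ref{A}]
Put $W_i=\widehat X_i/c$. The double cover of the structure map $W_i\to BO(2)$ is the map $\widehat X_i\to\CP^\infty$ classifying $\mathcal O(1)$. It is $m$-connected because $X_i$ is non-dividing.

Let $K$ be a framed cylinder bordant to the trace. Its product structure gives a diffeomorphism $\phi:M_0\to M_1$. Since $2\chi(W_i)=\chi(X_i)-\chi(M_i)$, the Euler characteristics agree. If $t$ is the projection of $K$, then $Z(K,dt)$ is the mapping cylinder of the map $S(TM_0)\to S(TM_1)$ induced by $d\phi$. By Lemma \ref{functor} and Proposition \ref{bordism}, the manifold $\widehat X_0$ with this collar attached is $B$-bordant to $\widehat X_1$ relative to the boundary.

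Kreck's theorem gives a diffeomorphism $W_0\to W_1$ which on the boundary is the projectivization of $d\phi$. Lift it to the universal covers $\widehat X_0\to\widehat X_1$. The lift is equivariant, and on each boundary component it is induced by $d\phi$ or $-d\phi$. It therefore extends equivariantly over the normal disc bundles. This proves the first assertion.

For the second, fix a variety $X_*$ in the class considered. For every other $X$ choose a framed cylinder $K_X$ from $M_*$ to $M$, and put
$$\theta(X)=K_X^{-1}\circ C(f_*,f)\in\Omega_{m+1}.$$
If $\theta(X)=\theta(X')$, then $C(f,f')=K_{X'}\circ K_X^{-1}$ is the class of a cylinder, and the first assertion applies. Finally, the Atiyah--Hirzebruch spectral sequence for $\Omega_{m+1}$ has terms $H_p(\RP^\infty;\pi^s_{m+1-p})$, with possibly twisted coefficients. Their orders are at most $|\pi^s_{m+1-p}|$ for $p\leq m$, and at most $2$ for $p=m+1$.
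\end{proof}

We shall check the non-dividing condition locally. A \emph{dual sphere} for a component of $M$ is a map $S^m\to X$ meeting $M$ exactly once, transversally, at a point of that component.

\begin{lemma}\label{dual}
If every component of $M$ has a dual sphere, then $X$ is non-dividing.
\end{lemma}

\begin{proof}
Since $M$ has codimension $m\geq3$, the pair $(X,X\setminus M)$ is $(m-1)$-connected and both spaces are simply connected. By the Hurewicz and Thom isomorphisms, $\pi_m(X,X\setminus M)$ is generated by one normal disc for each component. The dual spheres show that $\pi_m(X)$ maps onto this group. Hence $\pi_j(X\setminus M)\simeq\pi_j(X)$ for $j\leq m-1$. We conclude by the Lefschetz theorem and the vanishing of $\pi_m(\CP^n)$.
\end{proof}

\begin{lemma}\label{cusp}
Let $N$ be a nondegenerate real quadratic form in $m$ variables and let $\tau>0$. The real part of the hypersurface $s^3+\tau s+N(y)=0$ has a dual sphere, which shrinks to the origin as $\tau\to0$.
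\end{lemma}

\begin{proof}
Diagonalize $N$, with signature $(p,q)$, so that it is positive definite on $V=\R^p\oplus i\R^q$. Take the points
$$s=i\theta,\quad y=e^{-i\pi/4}\xi,\qquad 0\leq\theta\leq\sqrt\tau,\quad \xi\in V,\quad N(\xi)=\tau\theta-\theta^3.$$
They form a smooth $m$-sphere whose only real point is the origin. Its tangent space there is $e^{-i\pi/4}V$, which is transverse to $\R^m$.
\end{proof}

A dual sphere lying in the smooth locus of a variety persists under small real perturbations of the equations.

\section{Pencils of quadrics}

In this section $n=m+2$ is odd. Consider a real pencil $\lambda A-Q$ with $A$ nondegenerate. Its base locus is smooth exactly when the determinant has simple roots. In that case the pencil is a direct sum of blocks
$$\pm(\lambda-\lambda_j)x^2\quad(\lambda_j\in\R),\qquad \mathrm{Re}\big((\lambda-\mu_j)z^2\big)\quad(\mathrm{Im}\,\mu_j>0),$$
see \cite{Th}. The signs, listed in increasing order of $\lambda_j$, form the \emph{word} $w$ of the pencil. They are the jumps of the positive inertia index. Moving the roots shows that pencils with the same word define deformation equivalent varieties.

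Around the whole circle of forms one reads $w$ followed by $-w$. The cyclic sequence of lengths of the runs of equal signs, up to reversal, is constant in a family of smooth pencils. It is equivalent to Krasnov's invariant \cite{Kra}.

Let $b_j={+}({+}{-})^j{+}{-}{-}$. For nonnegative integers $\mathbf j=(j_1,\dots,j_L)$ with sum $|\mathbf j|\leq L$, put
$$w(\mathbf j)=b_{j_1}\cdots b_{j_L}{+}{+}{+}{+}.$$
This word has even length at most $6L+4\leq (n+1)-14$. So it is the word of a smooth variety $X_{\mathbf j}$ whose pencil has at least seven pairs of non-real roots.

The index starts at $i_0=(n-3)/2$, returns to $i_0$ after each $b_j$, and stays in $[i_0,i_0+4]$ on the whole circle. Lerario's formula \cite[Theorem 8]{Le} gives $b_0(M)=1$ whenever the index never exceeds $n-2$. Hence the real part of $X_{\mathbf j}$ is nonempty and connected.

To replace a letter $+$ at $\lambda_a$ by ${+}{-}{+}$, we use the block
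\begin{equation}\label{block}
(\lambda-\lambda_a)(2x_0x_2+x_1^2)-2x_1x_2+t\,x_0x_1 .
\end{equation}
Its roots are $\lambda_a$ and $\lambda_a\pm\sqrt{-t}$. It is never definite, and its index goes from $1$ to $2$. So its word is $+$ for $t>0$ and ${+}{-}{+}$ for $t<0$.

Let $P_\lambda(y)$ be the sum of the other blocks. Work in the chart $x_0=1$, near the point $p_a=[1:0:\dots:0]$. There $u=A$, $s=x_1$ and $y$ are coordinates, and
$$(\lambda_a+s)A-Q=s^3+ts+P_{\lambda_a+s}(y).$$
After a linear change of $y$ depending on $s$, the equations $f=(A,Q)$ become
\begin{equation}\label{normal}
f=G\cdot\big(u,\ s^3+ts+N(y)\big).
\end{equation}
Here $G$ is an invertible matrix function and $N$ is the standard form with the signature of $P_{\lambda_a}$. Neither $G$ nor the coordinates depend on $t$.

\begin{lemma}\label{hyp}
Each $X_{\mathbf j}$ is non-dividing and has two free handles.
\end{lemma}

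\begin{proof}
We may use any pencil with the given word. Represent one letter $+$ and one non-real pair by (\ref{block}), with small $t>0$. Then (\ref{normal}) and Lemmas \ref{dual} and \ref{cusp} give the first property. For the second, let seven non-real pairs come together in a conjugate pair of Jordan blocks of size $7$, and apply Lemma \ref{handles}(i) of the Appendix.
\end{proof}

The next lemma says that a local modification can be moved along a connected zero set. Let $U\subset\R^n$ be a closed ball centred at $0$, with coordinates $(u,v,y)$. Let $\gamma=(u,h):U\to\R^2$ be regular, where $h$ is even in $u$ and in $y_1$, and $h=v$ near $\partial U$.

A \emph{chart} for a regular map $f:\RP^n\to\R^2$ is an embedding $e:U\to\RP^n$ together with a map $G:U\to GL_2(\R)$ such that $f\circ e=G\cdot(u,v)$. \emph{Grafting} $\gamma$ replaces $f\circ e$ by $G\cdot\gamma$ and leaves $f$ unchanged elsewhere.

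\begin{lemma}\label{graft}
If the zero set $M$ of $f$ is connected, the isotopy class of the grafted map does not depend on the chart.
\end{lemma}

\begin{proof}
A path of charts gives an isotopy of the grafted maps. Any chart can be shrunk through the charts $(e(r\,\cdot),rG(r\,\cdot))$, $0<r\leq1$. In local coordinates in which $f$ is a projection, the condition $f\circ e=G\cdot(u,v)$ is linear in $(e,G)$. So a sufficiently small chart is joined by a segment to its affine part. It follows that the isotopy class is a locally constant function of the $1$-jet of $e$ at $0$.

This jet is a point of $M$ with a frame of $T\RP^n$ whose last $m$ vectors span $TM$. Such jets form a bundle over $M$ whose fibre has four components. The reflections in $u$ and in $y_1$ permute these components transitively. By the symmetry of $\gamma$, composing $e$ with these reflections, and adjusting $G$ accordingly, does not change the grafted map.
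\end{proof}

\begin{propo}\label{move}
Let $|\mathbf j|=L-1$. Let $\mathbf j^a$ and $\mathbf j^b$ be obtained by adding $1$ to the entries $a$ and $b$ of $\mathbf j$ respectively, where $a\neq b$. Then $X_{\mathbf j^a}$ and $X_{\mathbf j^b}$ are equivariantly diffeomorphic.
\end{propo}

\begin{proof}
Start with the word $w(\mathbf j)$. Represent the last $+$ of its $a$-th factor and the last $+$ of its $b$-th factor, each together with one non-real pair, by blocks (\ref{block}). Call the parameters $t_a,t_b$ and the equations $f_{t_a,t_b}$. For small $\tau>0$ the pencils
$$f_{\tau,\tau},\qquad f_{-\tau,\tau},\qquad f_{\tau,-\tau}$$
have words $w(\mathbf j)$, $w(\mathbf j^a)$ and $w(\mathbf j^b)$. The zero set of $f_{0,0}$ is singular only at two points $p_a,p_b$. Both chosen letters raise the index from $i_0+1$ to $i_0+2$. Hence (\ref{normal}) holds at both points with the \emph{same} form $N$, on neighbourhoods of size independent of $\tau$.

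Put $v=s^3+\tau s+N(y)$. Then $(u,v,y)$ are real coordinates, and $|s|^3\leq|v-N(y)|$. So a fixed small ball $U$ in these coordinates gives charts for $f_{\tau,\tau}$ at $p_a$ and at $p_b$, for all small $\tau$. Fix a cutoff function $\chi(u,s,y)$, even in $u$ and $y_1$ and equal to $1$ near $0$. Take its support so small that it lies in the interior of $U$ for all small $\tau$. Set
$$\gamma=(u,\ v-2\tau\chi s).$$

Grafting $\gamma$ at $p_a$ amounts to replacing the constant $t_a$ by the function $\tau(1-2\chi)$. Deform this function linearly to the constant $-\tau$. We claim that all the intermediate sections are regular. Near $p_a$ they equal $f_{-\tau,\tau}$. Near $p_b$ they equal $f_{t,\tau}$ for a constant $t\in[-\tau,\tau]$, which is regular there. Elsewhere they are $C^1$-close to $f_{0,0}$, which is regular there. This proves the claim, and also shows that $\gamma$ is regular.

Thus the graft at $p_a$ is isotopic to $f_{-\tau,\tau}$. Likewise the graft at $p_b$ is isotopic to $f_{\tau,-\tau}$. By Lemma \ref{graft} these two systems are isotopic, so their trace is a cylinder. Lemma \ref{hyp} and Theorem \ref{A} finish the proof.
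\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
There are $\binom{2L-1}{L}$ sequences with $|\mathbf j|=L$. Any two are related by moving one unit at a time. By Proposition \ref{move} the corresponding varieties are all equivariantly diffeomorphic. The run lengths of $w(\mathbf j)$ are
$$2,\underbrace{1,\dots,1}_{2j_1},2,\ \dots,\ 2,\underbrace{1,\dots,1}_{2j_L},2,\ 4.$$
This cyclic sequence determines $\mathbf j$ up to reversal. By Lemma \ref{abstract} it is also an invariant of abstract deformations.
\end{proof}

\section{Hypersurfaces}

Now $n=m+1$. Let $\mathcal F_d$ be the space of real forms of degree $d\geq3$ which are regular on $\RP^n$. Being singular at a given non-real point imposes $2n+2$ independent real conditions. So the forms with singular complex zero set have codimension at least two in $\mathcal F_d$. Every path in $\mathcal F_d$ can therefore be approximated by a path of smooth hypersurfaces, and the smooth members of one component are deformation equivalent. We may thus look for dual spheres and for handles near different members of a component, even singular ones.

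Dual spheres come from the following computation. In real analytic coordinates $(s,w)$, write $w^2=\sum w_j^2$. Let $g=s+O(2)$ and $\rho=s^2+w^2+O(3)$. For $\eta>0$ and $0\leq\kappa\leq1$ put
\begin{equation}\label{trick}
g_{\eta,\kappa}=g\,(\rho+\eta^2)+\kappa\eta\,w^2 .
\end{equation}
Then $\partial_sg_{\eta,\kappa}>0$ on a real neighbourhood of the origin independent of $\eta$ and $\kappa$. Moreover, uniformly on compact complex sets,
\begin{equation}\label{limit}
\lim_{\eta\to0}\eta^{-3}g_{\eta,1}(\eta s,\eta w)=s^3+s+(1+s)w^2 .
\end{equation}
On $\mathrm{Re}\,s>-1$, the equivariant substitution $y=\sqrt{1+s}\,w$ turns the limit into the equation of Lemma \ref{cusp}.

Handles come from the cubic form in $m$ variables
$$K(z)=\begin{cases}z_1^3+2z_2^2z_3+z_3^3+\sum_{j\geq4}z_j^3&m\text{ odd},\\[2pt] z_1^3+2z_2^2z_3+z_3^3+z_2z_4^2+\sum_{j\geq5}z_j^3&m\text{ even}.\end{cases}$$

\begin{propo}\label{plus6}
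The real part of a smooth real hypersurface $\{g=0\}$ of degree $d$ is isotopic to the real part of a non-dividing hypersurface of degree $d+6$ with two free handles.
\end{propo}

\begin{proof}
The products $gp$, with $p$ a positive definite sextic, form a convex subset of $\mathcal F_{d+6}$. They all have the same real zeros as $g$.

Choose affine coordinates $x=(s,w)$ centred on a given real component, with $g=s+O(2)$, and take $\rho=s^2+w^2$. Away from the origin, $g_{\eta,\kappa}$ tends to the regular form $g\rho$ as $\eta\to0$. So for small $\eta$ the path $\kappa\mapsto(1+\rho)^2g_{\eta,\kappa}$ lies in $\mathcal F_{d+6}$. It starts in our convex set. By (\ref{limit}), at its end the chosen component has a dual sphere. Transport this sphere back along a nearby path of smooth hypersurfaces. Doing this for each component and applying Lemma \ref{dual} gives the first property.

For the second, choose homogeneous coordinates $(x_0,x_1,z)$ such that $g(1,i,0)\neq0$. For small $\epsilon>0$ the sextic
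$$p=(x_0^2+x_1^2)^3+\epsilon\,(x_0^3-3x_0x_1^2)K(z)+\Big(\sum z_j^2\Big)^3$$
is positive definite. Near $[1:i:0]$, in the chart $x_0-ix_1=1$ and with $\zeta=x_0+ix_1$, it equals $\zeta^3+\frac\epsilon2K(z)+O(6)$. Lemma \ref{handles}(ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
In affine coordinates put $G=x_1^2+\dots+x_{m+1}^2-1$. Let $F$ be a real polynomial of degree at most four which is regular on the sphere $S^m=\{G=0\}$. For $\delta>0$ the quartic $G^2+\delta F=0$ is isomorphic to
\begin{equation}\label{double}
G=\sqrt\delta\,y,\qquad y^2+F=0 .
\end{equation}
At $\delta=0$ the real part of this system is smooth, with no points at infinity. Hence $G^2+\delta F\in\mathcal F_4$ for small $\delta$, uniformly when $F$ runs over a compact family. Take
$$F_0=x_3^2+\dots+x_{m+1}^2-\tfrac12,\qquad F_1=x_{m+1}^2-\tfrac12,$$
and let $X_i$ be a smooth real quartic close to $G^2+\delta F_i=0$.

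The region $D_i$ where its equation is nonpositive is a standard tubular neighbourhood of a round sphere:
$$D_0\simeq S^1\times D^m,\qquad D_1\simeq D^2\times S^{m-1}.$$
Both real parts are $S^1\times S^{m-1}$. The interior of $D_i$ is the only component of $\RP^n\setminus M_i$ whose loops are all contractible in $\RP^n$. Since $m\geq3$, these two interiors are not homotopy equivalent. By Lemma \ref{abstract}, $X_0$ and $X_1$ are not deformation equivalent. We now check the hypotheses of Theorem \ref{A}.

\emph{Dual spheres.} Pick $x_*\in S^m$ with $F_i(x_*)=0$. Use orthonormal linear coordinates $(s,w)$ on the tangent plane at $x_*$ as coordinates on the sphere, with $s$ along the gradient of $F_i$. Apply (\ref{trick}) with $g$ a positive multiple of $F_i$ and $\rho=|x-x_*|^2$. For small $\eta$ the polynomials $g_{\eta,\kappa}$ have degree four and are regular on $S^m$. Also $g_{\eta,0}$ is joined to $F_i$ through positive multiples of $F_i$. So we may replace $F_i$ by $g_{\eta,1}$. Rescale $y$ by $\eta^{3/2}$. Then (\ref{limit}) and Lemma \ref{cusp} give a dual sphere in (\ref{double}), first at $\delta=0$ and then for small $\delta$. As $M_i$ is connected, $X_i$ is non-dividing.

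\emph{Handles.} Let $x_0$ be the homogenizing variable. As a quartic form, $F_i$ involves only the $m$ variables $z=(x_0,x_3,\dots,x_{m+1})$. Add to it $\epsilon x_1K(z)$, with $\epsilon$ small. In the chart $x_1=1$, the functions $(G,z)$ are coordinates at the non-real point $x_2=i$, $z=0$. There the quartic reads $G^2+\delta\epsilon K(z)+O(4)$, and Lemma \ref{handles}(ii) applies.

\emph{The trace.} View the equations as functions on $\RP^n$. Raise the first by constants until it is positive, move through positive functions, and descend by constants to the second. The trace of this homotopy is $D_0\sqcup D_1$. The framing of each $D_i$ is the restriction of a framing of the affine chart $\R^{m+1}$.

Embed two copies of $\R^{m+1}$ in $S^{m+1}=\partial(D^2\times D^m)$, so that $D_0$ and $D_1$ become disjoint tubular neighbourhoods of $S^1\times0$ and $0\times S^{m-1}$. Each embedding can be given either orientation. A framing of $\R^{m+1}$ is determined up to homotopy by its orientation, once $\lambda$ is trivialized. So we can frame the ball $D^2\times D^m$ in such a way that it induces the given framings on $D_0$ and $D_1$. The rest of its boundary is $S^1\times S^{m-1}\times I$. The ball is therefore a bordism, relative to the boundary, from the trace to a framed cylinder.
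\end{proof}

\section*{Appendix: Milnor fibres and abstract deformations}

\begin{lemma}\label{handles}
Every smooth real complete intersection sufficiently close to a real variety of one of the following kinds has two free handles:
\begin{enumerate}
\item[(i)] an intersection of two quadrics of odd dimension $m\geq3$, whose pencil has a single Jordan block of size $7$ at some non-real root;
\item[(ii)] a hypersurface with a non-real singular point $\zeta^e+aK(z)+O(4)=0$, where $a\neq0$ and $e\in\{2,3\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A small ball around a non-real point is disjoint from its conjugate. So it suffices to find the two handles in the Milnor fibre of the singularity. The Milnor fibre of any singularity appearing in a deformation of it embeds in this one \cite{AGV}, so we may first deform.

In case (i), let $\mu$ be the root and $p$ the kernel of $\mu A-Q$. Consider $\lambda A(x)-Q(x)$ as a function of $(\lambda,x)$ near $(\mu,p)$, with $x$ in an affine chart. Completing squares in $x$ shows that it is stably equivalent to $(\lambda-\mu)^7$. Using $A$ as a coordinate shows that it is also stably equivalent to $-Q|_{A=0}$. So the singularity at $p$ is $A_6$.

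In case (ii), the cubic $K$ is nonsingular, so the singularity is isolated. Add a small multiple of $\zeta^2+\sum_{j\geq3}z_j^2$, omitting $z_4^2$ if $m$ is even, and eliminate the nondegenerate variables. Up to scaling, the principal part is $z_1^3+z_2^4$ for odd $m$ and $z_1^3+z_2z_4^2+z_2^4$ for even $m$. These are the singularities $E_6$ and $Q_{10}$.

A Milnor fibre is parallelizable and $(m-1)$-connected. Its middle homology classes are represented by embedded spheres. The normal bundle of such a sphere is trivial if its self-intersection vanishes ($m$ even), or if the Kervaire quadratic form vanishes on it ($m$ odd). By the Whitney trick, two orthogonal hyperbolic pairs of such classes give two disjoint handles \cite{KM,Wa}.

For even $m$ the lattice of $Q_{10}$ is, up to sign, the sum of $E_6$ and two hyperbolic planes \cite{Ga}. For odd $m$ the skew forms of $A_6$ and $E_6$ are unimodular of rank six, because their Dynkin trees have perfect matchings. Any quadratic refinement of such a form vanishes on the first two pairs of a suitable symplectic basis.
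\end{proof}

\begin{lemma}\label{abstract}
Let $m\geq3$. Two deformation equivalent smooth real intersections of two quadrics with real points are joined, up to real projective transformations, by a path of smooth real intersections of two quadrics. The same holds for quartics.
\end{lemma}

\begin{proof}
Every fibre of a deformation is K\"ahler with $b_1=0$ and $b_2=1$. It is therefore projective, with Picard group generated by the continuation $H$ of the hyperplane class. By semicontinuity $H$ is effective, hence ample. We have $H^m=4$, and the anticanonical class is $(m-1)H$ in the first case and $(m-2)H$ in the second.

By Fujita \cite{Fu}, a polarized manifold of the first kind is an intersection of two quadrics. By Iskovskikh, Mukai and Mella \cite{IP,Mu,Me}, one of the second kind is a quartic, or a double cover of a quadric branched in a quartic section.

All real fibres have real points, so locally on the base the involution lifts to $H$. By Kodaira vanishing the spaces $H^0(jH)$ form vector bundles with real structures. In the first case this gives real equations varying continuously, as required. The same holds in the second case near a quartic fibre.

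Near a double quadric, extend the generators and the two relations of its graded ring, and complete the square. The family takes the form $G=ty$, $y^2+F=0$, with real $G,F,t$ varying continuously and $t=0$ at the given fibre. Consider all triples $(G,F,t)$ close to the given one. Those with $t\neq0$ define smooth quartics $G^2+t^2F=0$. These quartics form a connected family, since the sign of $t$ is immaterial. Assign to each double quadric the class of the quartics close to it. The class of a real fibre is then a locally constant function of the parameter.
\end{proof}

\end{document}
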